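\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Boussinesq flows with prescribed energy]
{A short construction of 2d Boussinesq flows with prescribed kinetic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Luo, Tao and Zhang on weak solutions with prescribed kinetic energy to the 2d Boussinesq equations with diffusive temperature. The perturbation is a single term: the Leray projection of a lattice of thin needles, each travelling at its own fluid velocity.
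\end{abstract}

\maketitle

\noindent {\sl Keywords: Boussinesq equations, convex integration, prescribed kinetic energy}

\vskip 0.2cm

\noindent {\sl AMS Subject Classification (2020):} 35Q35, 35D30, 76D03

\section{Introduction}

The Boussinesq equations describe an incompressible fluid driven by buoyancy, and are a basic model for the atmosphere and the ocean (see \cite{Ma}). We study them on $[0,1]\times\T$, where $\T=\R^2/(2\pi\Z)^2$, in the form
\begin{equation}\label{e:B}
\begin{cases}
\partial_tv+\dv(v\otimes v)+\nabla p+(-\Delta)^\alpha v=\theta e_2,\\
\dv v=0,\\
\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=0.
\end{cases}
\end{equation}
The unknowns are the velocity $v$, the pressure $p$ and the temperature $\theta$; moreover $0\le\alpha<1$ and $e_2=(0,1)$. A pair $(v,\theta)\in L^\infty(0,1;L^2(\T))$ is a \emph{weak solution} if $v(t)$ is weakly divergence free for every $t$ and
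\begin{align}
\int_0^1\!\!\int_{\T}\big(v\cdot\partial_t\varphi+v\otimes v:\nabla\varphi-v\cdot(-\Delta)^\alpha\varphi+\theta e_2\cdot\varphi\big)\,dx\,dt&=0,\label{e:weakv}\\
\int_0^1\!\!\int_{\T}\theta\,\big(\partial_t\phi+v\cdot\nabla\phi+\Delta\phi\big)\,dx\,dt&=0\label{e:weakt}
\end{align}
for all divergence-free fields $\varphi$ and all functions $\phi$ in $C_c^\infty((0,1)\times\T)$. These are the identities used in \cite{LTZ}. The pressure does not enter them, and it is not estimated there or here.

Convex integration goes back to Nash \cite{Na} and was brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. Buckmaster and Vicol \cite{BV} extended it to the 3d Navier--Stokes equations by means of concentrated waves and a temporal corrector. With a planar version of these waves, Luo, Tao and Zhang \cite{LTZ} obtained weak solutions of \eqref{e:B} with any smooth kinetic energy $e\geq1$, for $\frac12\le\alpha<1$. Luo and Qu \cite{LQ} used similar waves for the case $\theta=0$. Other schemes use elongated travelling jets \cite{BCV,BMS,CL}, again with a temporal corrector.

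A different route was opened by Bru\`e, Colombo and Kumar \cite{BCK}; see also \cite{NW,Li}. Their building block is an exact travelling vortex of varying size, and the variation produces the force that cancels the error. Since one vortex has to visit the whole torus, the cancellation holds only on average in time. This calls for time cutoffs, an auxiliary block and a further corrector.

Our purpose is to prove the theorem of \cite{LTZ} with much less machinery than either route requires. The argument gives a slightly stronger statement. We write $\overline{f}$ for the average of $f$ in the variable $x_1$.

\begin{Theorem}\label{t:main}
Let $0\le\alpha<1$ and let $e:[0,1]\to(0,\infty)$ be continuous. Let $\theta^0\in C^\infty(\T)$ have zero mean and satisfy
\begin{equation}\label{e:data}
32\pi\,\|\theta^0-\overline{\theta^0}\|_{L^2}<\min e .
\end{equation}
Then \eqref{e:B} has a weak solution
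\[
v\in C([0,1];L^2(\T)),\qquad \theta\in\bigcap_{2\le p<\infty}C([0,1];L^p(\T))\cap L^2(0,1;H^1(\T))
\]
such that $\theta(0)=\theta^0$ and, for every $t\in[0,1]$,
\[
\int_{\T}|v(t,x)|^2dx=e(t),\qquad
\frac12\|\theta(t)\|_{L^2}^2+\int_0^t\|\nabla\theta(s)\|_{L^2}^2\,ds=\frac12\|\theta^0\|_{L^2}^2 .
\]
\end{Theorem}

This contains \cite[Theorem 1.1]{LTZ}, whose statement does not prescribe the initial temperature. Condition \eqref{e:data} admits all small data, and data of any size that depend only on $x_2$. Some such condition is necessary; see Remark \ref{r:data}.

\begin{Remark}
The proof rests on one observation. For a set $E\subset\R^2$ and a unit vector $\xi$, the field $u=\mu\,\mathbf 1_E(x-\mu t\xi)\,\xi$ solves $\partial_tu+\dv(u\otimes u)=0$, because $\mathbf 1_E^2=\mathbf 1_E$. If $E$ is a thin needle parallel to $\xi$, then $u$ is also close in $L^2$ to a divergence-free field. We put one needle in each cell of a moving lattice, with area proportional to the stress to be cancelled. The cancellation and the energy increment then reduce to Riemann sums at each fixed time.

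No temporal corrector, oscillating phase, exact vortex or time averaging appears. We need no cutoffs of the stress, no improved H\"older inequality, no commutator estimate and no Calder\'on--Zygmund theory. The three parameters are chosen one after another, so there are no exponents to balance.
\end{Remark}

\begin{Remark}
Several ideas are borrowed. The iteration on a Reynolds stress and an energy gap is that of \cite{DS2}, and treating one rank-one piece at a time is due to Nash \cite{Na}. Concentration as a remedy for dissipation comes from \cite{BV} (see also \cite{MS}), and elongation as a remedy for the divergence from \cite{BCV}. Solving the temperature equation exactly at each step is taken from \cite{LTZ}. The closest construction is \cite{BCK}, to which we owe the use of a travelling wave of variable size as a source of momentum. What we have not seen elsewhere is the use of a smoothed indicator function as that wave, repeated on a lattice that moves at constant speed.
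\end{Remark}

Section 2 reduces the theorem to a proposition about one rank-one stress. Section 3 contains two standard lemmas, and Section 4 constructs the needle. Sections 5, 6 and 7 treat the velocity, the temperature and the new stress. The parameters are chosen in Section 8.

\section{Main proposition and proof of the theorem}

Fix $\alpha$ and $\theta^0$ as in Theorem \ref{t:main}. We write $\|\cdot\|_p$ for the $L^p$ norm in space, and estimates on time-dependent quantities are meant for every $t\in[0,1]$. Matrices carry the operator norm.

A \emph{velocity} is a smooth vector field on $[0,1]\times\T$ that is divergence free and has zero mean at each time. A \emph{stress} is a symmetric matrix field in $C([0,1];L^1(\T))$. We write $F\simeq G$ if the distribution $F-G$ vanishes on all velocities compactly supported in $(0,1)\times\T$. Thus gradients and fields depending only on $t$ are $\simeq0$.

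For a velocity $v$, let $\theta_v$ be the smooth solution of the linear problem
\[
\partial_t\theta_v+v\cdot\nabla\theta_v-\Delta\theta_v=0,\qquad\theta_v(0)=\theta^0 .
\]
It has zero mean, and the maximum principle and the energy identity give
\begin{equation}\label{e:theta}
\|\theta_v(t)\|_\infty\le\|\theta^0\|_\infty,\qquad
\|\theta_v(t)\|_2^2+2\int_0^t\|\nabla\theta_v\|_2^2\,ds=\|\theta^0\|_2^2 .
\end{equation}

\begin{Definition}
A velocity $v$ and a stress $R$ solve the \emph{Boussinesq--Reynolds equation} if
\begin{equation}\label{e:BR}
\cN(v):=\partial_tv+\dv(v\otimes v)+(-\Delta)^\alpha v-\theta_ve_2\simeq\dv R .
\end{equation}
\end{Definition}

\begin{Proposition}\label{p:main}
Let $v$ be a velocity, $\xi\in\R^2$ a unit vector, $b\in C([0,1];L^1(\T))$ a nonnegative function, and $\varepsilon>0$. Then there are a velocity $w$ and a stress $S$ such that
\begin{equation}\label{e:step}
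\cN(v+w)\simeq\cN(v)+\dv(b\,\xi\otimes\xi+S)
\end{equation}
and
\begin{equation}\label{e:stepest}
\|S\|_1\le\varepsilon,\qquad
\|w\|_2^2\le\int_{\T}b+\varepsilon,\qquad
\Big|\|v+w\|_2^2-\|v\|_2^2-\int_{\T}b\,\Big|\le\varepsilon .
\end{equation}
\end{Proposition}

We first deduce the theorem. Besides the proposition we use Lemmas \ref{l:anti} and \ref{l:temp}, whose short proofs are independent of everything else.

\begin{proof}[Proof of Theorem \ref{t:main}]
We construct solutions $(v_n,R_n)$ of \eqref{e:BR} with
\begin{equation}\label{e:ind}
8\|R_n(t)\|_1<g_n(t):=e(t)-\|v_n(t)\|_2^2\qquad\text{for all }t\in[0,1].
\end{equation}

{\bf Step 1: The first pair.} Take $v_0=0$, so that $\cN(v_0)=-(e^{t\Delta}\theta^0)e_2$. The field $(e^{t\Delta}\overline{\theta^0})e_2$ is a gradient. With $\cR$ from Lemma \ref{l:anti}, we may therefore take $R_0=-\cR\big(e^{t\Delta}(\theta^0-\overline{\theta^0})e_2\big)$. Then $\|R_0\|_1\le4\pi\|\theta^0-\overline{\theta^0}\|_2$, and \eqref{e:ind} follows from \eqref{e:data}.

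{\bf Step 2: Iteration.} Let $\xi_k=(\cos\frac{k\pi}4,\sin\frac{k\pi}4)$ for $k=1,\dots,4$. For every symmetric matrix $A$,
\begin{equation}\label{e:alg}
\sum_k\xi_k\otimes\xi_k=2\,\Id,\qquad
\sum_k(\xi_k\cdot A\xi_k)\,\xi_k\otimes\xi_k=A+\tfrac12(\tr A)\,\Id .
\end{equation}
Given $(v_n,R_n)$, use continuity in $t$ to pick $0<\delta\le4^{-n}$ with $8\|R_n\|_1\le g_n-\delta$. Define $b_k$ and $\gamma(t)$ by
\[
b_k=|R_n|-\xi_k\cdot R_n\xi_k+\gamma(t),\qquad\sum_k\int_{\T}b_k=g_n-\delta .
\]
The function $\gamma$ is continuous. Since $0\le|R_n|-\xi_k\cdot R_n\xi_k\le2|R_n|$, we have $\gamma\ge0$ and hence $b_k\ge0$. By \eqref{e:alg}, $R_n+\sum_kb_k\,\xi_k\otimes\xi_k$ is a scalar multiple of $\Id$, so its divergence is $\simeq0$.

Apply Proposition \ref{p:main} four times in succession, with $(\xi,b)=(\xi_k,b_k)$ and $\varepsilon=\delta/40$, each time to the latest velocity. Then $v_{n+1}=v_n+\sum_kw_k$ and $R_{n+1}=\sum_kS_k$ solve \eqref{e:BR}, and
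\[
\|R_{n+1}\|_1\le\frac\delta{10},\qquad|g_{n+1}-\delta|\le\frac\delta{10},\qquad
\|v_{n+1}-v_n\|_2^2\le4\sum_k\|w_k\|_2^2\le4g_n .
\]
Thus \eqref{e:ind} holds for $n+1$, and $g_{n+1}\le2\cdot4^{-n}$.

{\bf Step 3: The limit.} By Step 2, $R_n\to0$ in $C([0,1];L^1)$ and $v_n$ converges in $C([0,1];L^2)$ to a divergence-free field $v$ with $\|v(t)\|_2^2=e(t)$. By Lemma \ref{l:temp}, the Cauchy--Schwarz inequality and \eqref{e:theta}, the sequence $\theta_{v_n}$ is Cauchy in $C([0,1];L^2)\cap L^2(0,1;H^1)$. Being uniformly bounded, it also converges in $C([0,1];L^p)$ for every $p<\infty$. Its limit $\theta$ inherits the initial value, the energy identity and \eqref{e:weakt}. Passing to the limit in \eqref{e:BR} gives \eqref{e:weakv} for $\varphi$ of zero spatial mean. For $\varphi$ depending only on $t$, \eqref{e:weakv} holds because $v$ and $\theta$ have zero mean.
\end{proof}

\begin{Remark}\label{r:data}
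For a given $e$, the theorem cannot hold for all $\theta^0$. Take $\theta^0=a\sin x_1$ with $a>0$, and set $X=\int\theta\sin x_1\,dx$ and $Y=\int v^2\sin x_1\,dx$, where $v=(v^1,v^2)$. Then
\[
X'=-X+\int\theta v^1\cos x_1\,dx,\qquad Y'=X-Y+\int v^1v^2\cos x_1\,dx .
\]
With $C$ depending only on $\max e$, we get $|X'|\le Ca$, $|Y|\le C$ and $Y'\ge X-C$. Since $X(0)=2\pi^2a$, we have $X\ge\pi^2a$ on a time interval independent of $a$. This bounds $a$. The iteration in \cite{LTZ} nominally allows any $\theta^0$ of zero mean, but it starts from zero temperature, while its temperature estimate assumes that consecutive iterates have the same initial value.
\end{Remark}

\section{Technical tools}

Negative powers of the Laplacian are taken to vanish on constants. For a vector field $F$ on $\T$ we use the anti-divergence (compare \cite{DS2})
\[
\cR F=\nabla\Delta^{-1}F+(\nabla\Delta^{-1}F)^T .
\]

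\begin{Lemma}\label{l:anti}
The matrix $\cR F$ is symmetric, $\dv\cR F\simeq F$, and $\|\cR F\|_1\le4\pi\|F\|_2$.
\end{Lemma}

\begin{proof}
We have $\dv\cR F=\Delta\Delta^{-1}F+\nabla\dv\Delta^{-1}F\simeq F$. The Cauchy--Schwarz inequality and Parseval's identity give $\|\cR F\|_1\le2\pi\|\cR F\|_2\le4\pi\|F\|_2$.
\end{proof}

The second lemma is an inequality of Ehrling type for the weak norm
\[
\|f\|_*=\sup\Big\{\Big|\int_{\T}f\phi\,dx\Big|:\ \phi\in C^\infty(\T),\ \|\phi\|_\infty+\|\nabla\phi\|_\infty\le1\Big\}.
\]
It is the only place where $\alpha<1$ is used.

\begin{Lemma}\label{l:compact}
For every $\kappa>0$ there is $M(\kappa)<\infty$ such that, for $T=\cR$ and for $T=(-\Delta)^{\alpha-1}$,
\[
\|Tf\|_1\le\kappa\|f\|_1+M(\kappa)\|f\|_*\qquad\text{for all smooth }f .
\]
\end{Lemma}

\begin{proof}
Let $H_\tau$ be the heat kernel of $\T$ minus its mean, so that $\|H_\tau\|_1+\tau^{1/2}\|\nabla H_\tau\|_1\le Ce^{-\tau/2}$. The operators $\nabla\Delta^{-1}$ and $(-\Delta)^{\alpha-1}$ are convolutions with the kernels
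\[
-\int_0^\infty\nabla H_\tau\,d\tau\qquad\text{and}\qquad\frac1{\Gamma(1-\alpha)}\int_0^\infty\tau^{-\alpha}H_\tau\,d\tau,
\]
both of which lie in $L^1(\T)$. Arguing componentwise, it suffices to treat $Tf=K*f$ with $K\in L^1(\T)$. Write $K=K_1+K_2$ with $\|K_1\|_1\le\kappa$ and $K_2$ smooth. Then $\|K_1*f\|_1\le\kappa\|f\|_1$ and $\|K_2*f\|_\infty\le(\|K_2\|_\infty+\|\nabla K_2\|_\infty)\|f\|_*$.
\end{proof}

\section{Needles}

The building block is a function $\Phi$ that is almost an indicator function, and for which $\Phi\xi$ is almost divergence free. In this section all norms are taken on $\R^2$.

\begin{Lemma}\label{l:needle}
Let $\xi$ be a unit vector and $\eta>0$. There are $\Phi\in C_c^\infty(\R^2;[0,1])$ and a divergence-free field $V\in C_c^\infty(\R^2;\R^2)$ with zero integral such that
\[
\int_{\R^2}\Phi=1,\qquad\|\Phi^2-\Phi\|_1\le\eta,\qquad\|\Phi\xi-V\|_2\le\eta .
\]
\end{Lemma}

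\begin{proof}
After a rotation, $\xi=(1,0)$. A fine mollification $\Phi_0$ of the indicator function of the unit square has the first two properties. For $L>1$ let
\[
\psi(y)=\int_{y_2/L}^{y_2}\Phi_0(y_1,s)\,ds .
\]
Then $\psi\in C_c^\infty(\R^2)$, and $\Phi_0-\partial_2\psi=L^{-1}\Phi_0(y_1,y_2/L)$ has $L^2$ norm at most $L^{-1/2}$. Now stretch by the area-preserving map $A(y)=(y_1/\ell,\ell y_2)$ and set
\[
\Phi=\Phi_0\circ A,\qquad V=(\partial_2\psi,-\ell^{-2}\partial_1\psi)\circ A .
\]
The first two properties persist, $V$ is divergence free with zero integral, and
\[
\|\Phi\xi-V\|_2\le L^{-1/2}+\ell^{-2}\|\partial_1\psi\|_2 .
\]
Take first $L$ and then $\ell$ large.
\end{proof}

\section{The velocity perturbation: construction and estimates}

Let $v,\xi,b,\varepsilon$ be as in Proposition \ref{p:main}. \emph{We may assume that $b$ is smooth and strictly positive.} Indeed, extend $b$ to be constant in time on either side of $[0,1]$, mollify in $(t,x)$, and add a small constant. This gives a smooth $\tilde b>0$ with $\|\tilde b-b\|_1\le\varepsilon/2$. The proposition for $(\tilde b,\varepsilon/2)$ implies it for $(b,\varepsilon)$, once $(\tilde b-b)\,\xi\otimes\xi$ is added to $S$.

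\subsection{Construction}
There are three parameters: an accuracy $\eta\in(0,1)$, a mesh $h\in(0,1)$ with $2\pi/h\in\mathbb N$, and a speed $\mu\ge\max(1/\eta,1/h)$. Let $\Phi$ and $V$ be given by Lemma \ref{l:needle}. Constants $C$ depend only on $v,b,\theta^0$. Constants $C_\eta$ may also depend on $\Phi$. Neither depends on $t$, $h$ or $\mu$.

For $z\in h\Z^2$ define a centre and a scale by
\[
x_z(t)=z+\mu t\xi,\qquad r_z(t)=\frac h\mu\sqrt{b(t,x_z(t))}.
\]
For $F$ supported in $\supp\Phi\cup\supp V$, define the periodic function
\[
F^\sharp(t,x)=\sum_{z\in h\Z^2}F\Big(\frac{x-x_z(t)}{r_z(t)}\Big).
\]
We take $\mu$ so large, depending on $\Phi$, $V$ and $b$, that the term with index $z$ is supported in the open square $Q_z=x_z(t)+(-\frac h2,\frac h2)^2$. From now on $z$ is counted modulo $(2\pi\Z)^2$, so that the $(2\pi/h)^2$ squares $Q_z$ tile $\T$. Since the squares are disjoint, $\sharp$ commutes with products and absolute values. A change of variables gives
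\begin{equation}\label{e:scale}
\mu^2\int_{\T}F^\sharp\,dx=m(t)\int_{\R^2}F\,dy,\qquad\text{where }m(t)=\sum_zh^2\,b(t,x_z(t)).
\end{equation}
This $m$ is a Riemann sum, so
\begin{equation}\label{e:riemann}
\Big|m(t)-\int_{\T}b(t,x)\,dx\Big|\le Ch .
\end{equation}

Let $\mathbb P$ be the $L^2$-orthogonal projection onto divergence-free fields of zero mean. The perturbation is the velocity
\begin{equation}\label{e:w}
w=\mathbb Pu,\qquad\text{where }u=\mu\,\Phi^\sharp\,\xi .
\end{equation}

\subsection{Estimates}

\begin{Lemma}\label{l:size}
We have $\|w\|_2^2\le\|u\|_2^2\le m\le C$ and
\[
\|u\|_1\le\frac C\mu,\qquad\|\nabla u\|_1\le\frac{C_\eta}h,\qquad\|w-u\|_2\le C\eta,\qquad\|w\|_1\le C\eta .
\]
\end{Lemma}

\begin{proof}
By \eqref{e:scale}, $\|u\|_2^2=m\int\Phi^2\le m$ and $\|u\|_1=m/\mu$. By scaling, $\|\nabla u\|_1=\sum_z\mu r_z\|\nabla\Phi\|_1\le C_\eta/h$. The field $\mu V^\sharp$ is divergence free with zero mean, and $w$ is the closest such field to $u$. Hence
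\[
\|w-u\|_2\le\mu\|(\Phi\xi-V)^\sharp\|_2\le\sqrt m\,\eta .
\]
Finally, $\|w\|_1\le\|u\|_1+2\pi\|w-u\|_2\le C\eta$.
\end{proof}

The next lemma says that the momentum gained by the needles as they change size is, weakly, the force $\dv(b\,\xi\otimes\xi)$.

\begin{Lemma}\label{l:force}
There is a smooth function $f$ with $\|f\|_1\le C_\eta$ and $\|f\|_*\le C_\eta h$ such that
\begin{equation}\label{e:force}
\partial_tu+\dv(\mu^2\Phi^\sharp\,\xi\otimes\xi)=\dv(b\,\xi\otimes\xi)+f\xi .
\end{equation}
\end{Lemma}

\begin{proof}
Put $D=\partial_t+\mu\xi\cdot\nabla$. Then \eqref{e:force} holds with $f=\mu D\Phi^\sharp-\xi\cdot\nabla b$. Let $\Psi(y)=-\frac12y\cdot\nabla\Phi(y)$, so that $\int\Psi=\int\Phi=1$. Since $D(x-x_z)=0$, the derivative $D$ falls only on $r_z$. On $Q_z$ we therefore have
\[
\mu D\Phi^\sharp=\frac{c_z}{r_z^2}\,\Psi\Big(\frac{x-x_z}{r_z}\Big),\qquad
c_z=\mu\frac{d}{dt}r_z^2=h^2\Big(\xi\cdot\nabla b+\frac{\partial_tb}\mu\Big)(t,x_z).
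\]
As $1/\mu\le h$, it follows that
\[
\int_{Q_z}|f|\le C_\eta h^2,\qquad
\Big|\int_{Q_z}f\Big|=\Big|c_z-\int_{Q_z}\xi\cdot\nabla b\Big|\le Ch^3 .
\]
Summing the first bound over $z$ gives $\|f\|_1\le C_\eta$. If $\|\phi\|_\infty+\|\nabla\phi\|_\infty\le1$, then
\[
\Big|\int_{\T}f\phi\Big|\le\sum_z\Big(\int_{Q_z}|f|\,|\phi-\phi(x_z)|+\Big|\int_{Q_z}f\Big|\Big)\le C_\eta h .\qedhere
\]
\end{proof}

\section{Estimate on the temperature perturbation}

One estimate serves both for the new stress and for the convergence in Section 2.

\begin{Lemma}\label{l:temp}
For any two velocities $v$ and $w$, the difference $\vartheta=\theta_{v+w}-\theta_v$ satisfies
\[
\|\vartheta(t)\|_2^2+2\int_0^t\|\nabla\vartheta\|_2^2\,ds\le4\|\theta^0\|_\infty\int_0^1\!\!\int_{\T}|w|\,|\nabla\theta_v|\,dx\,ds .
\]
\end{Lemma}

\begin{proof}
We have $\partial_t\vartheta+(v+w)\cdot\nabla\vartheta-\Delta\vartheta=-w\cdot\nabla\theta_v$ and $\vartheta(0)=0$. Multiply by $2\vartheta$, integrate, and use $|\vartheta|\le2\|\theta^0\|_\infty$ on the right-hand side.
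\end{proof}

\section{The Reynolds stress: construction and estimates}

\subsection{Construction}
With $u$ and $w$ from \eqref{e:w}, let $S$ be the sum of the five smooth symmetric matrix fields
\begin{align*}
S_{\rm quad}&=w\otimes w-\mu^2\Phi^\sharp\,\xi\otimes\xi,&
S_{\rm lat}&=\cR(f\xi),\\
S_{\rm lin}&=v\otimes w+w\otimes v,&
S_{\rm dis}&=-(-\Delta)^{\alpha-1}\big(\nabla u+(\nabla u)^T\big),\\
S_{\rm tem}&=-\cR\big((\theta_{v+w}-\theta_v)e_2\big).
\end{align*}
The difference $w-u$ is a gradient plus a field depending only on $t$. Hence
\[
\partial_tw\simeq\partial_tu,\qquad(-\Delta)^\alpha w\simeq(-\Delta)^\alpha u\simeq\dv S_{\rm dis}.
\]
Together with Lemma \ref{l:anti} and \eqref{e:force}, this gives
\begin{align*}
\cN(v+w)-\cN(v)&\simeq\partial_tu+\dv(\mu^2\Phi^\sharp\,\xi\otimes\xi)+\dv(S_{\rm quad}+S_{\rm lin}+S_{\rm tem}+S_{\rm dis})\\
&\simeq\dv(b\,\xi\otimes\xi+S),
\end{align*}
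which is \eqref{e:step}.

\subsection{Estimates}
Write $S_{\rm quad}=(w\otimes w-u\otimes u)+\mu^2(\Phi^2-\Phi)^\sharp\,\xi\otimes\xi$. By \eqref{e:scale} and Lemmas \ref{l:needle} and \ref{l:size},
\begin{align}
\|S_{\rm quad}\|_1&\le\|w-u\|_2\big(\|w\|_2+\|u\|_2\big)+m\eta\le C\eta,\label{e:quad}\\
\|S_{\rm lin}\|_1&\le2\|v\|_\infty\|w\|_1\le C\eta .\label{e:lin}
\end{align}
Since $|\nabla\theta_v|\le C$, Lemmas \ref{l:anti}, \ref{l:temp} and \ref{l:size} give
\begin{equation}\label{e:tem}
\|S_{\rm tem}\|_1\le4\pi\|\theta_{v+w}-\theta_v\|_2\le C\sup_t\|w\|_1^{1/2}\le C\sqrt\eta .
\end{equation}
Integration by parts gives $\|\nabla u\|_*\le\|u\|_1\le C/\mu$. So Lemmas \ref{l:compact}, \ref{l:size} and \ref{l:force} yield, for all $\kappa,\kappa'>0$,
\begin{equation}\label{e:latdis}
\|S_{\rm lat}\|_1\le C_\eta\big(\kappa+M(\kappa)h\big),\qquad
\|S_{\rm dis}\|_1\le C_\eta\Big(\frac{\kappa'}h+\frac{M(\kappa')}\mu\Big).
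\end{equation}

\section{Proof of the main proposition}

\begin{proof}[Proof of Proposition \ref{p:main}]
Identity \eqref{e:step} was proved in Section 7, so it remains to arrange \eqref{e:stepest}. For the energy, note that
\[
\tr(S_{\rm quad}+S_{\rm lin})=|v+w|^2-|v|^2-\mu^2\Phi^\sharp .
\]
Integrate over $\T$ and use \eqref{e:scale}, \eqref{e:riemann}, \eqref{e:quad} and \eqref{e:lin}. Together with $\|w\|_2^2\le m$, this gives
\begin{equation}\label{e:energy}
\Big|\|v+w\|_2^2-\|v\|_2^2-\int_{\T}b\,\Big|\le C\eta+Ch,\qquad\|w\|_2^2\le\int_{\T}b+Ch .
\end{equation}
Now choose the parameters in the following order.
\begin{enumerate}
\item Choose $\eta$ so that the terms $C\eta$ and $C\sqrt\eta$ in \eqref{e:quad}--\eqref{e:tem} and \eqref{e:energy} are at most $\varepsilon/5$.
\item Choose $\kappa$, and then $h$, so that the first bound in \eqref{e:latdis} and the terms $Ch$ in \eqref{e:energy} are at most $\varepsilon/5$.
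\item Choose $\kappa'$, and then $\mu$, so that the second bound in \eqref{e:latdis} is at most $\varepsilon/5$ and $\mu$ is as large as Section 5 requires.
\end{enumerate}
Then all three inequalities in \eqref{e:stepest} hold for every $t\in[0,1]$.
\end{proof}

\end{document}
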